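\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{E}[Th]{Example}
\newcommand{\Co}{\mathbb C}
\newcommand{\Di}{\mathbb D}
\newcommand{\db}{\overline\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\title{A Converse to the Extension Theorem for $H^{\infty}$ on Coverings of Projective Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M=D/G$ be a compact quotient of an irreducible bounded symmetric domain of rank at least $3$, and let $C\subset M$ be a smooth complete intersection curve of high degree. By results of L\'arusson and Brudnyi, the preimage of $C$ has the same bounded holomorphic functions as $D$. We deform $C$ as an abstract Riemann surface, together with its covering. For all small deformations we prove that the covering has a nonconstant bounded holomorphic function if and only if the curve has moved inside $M$. For an arbitrary regular covering of an arbitrary projective manifold we prove that the deformations which retain such a function form a set of density zero at $C$.
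\end{abstract}

\section{Introduction and Formulation of the Results.}

{\bf 1.1. Two Extension Theorems.}
Throughout, $M$ is a connected projective manifold of dimension $n\geq2$, and $L$ is a very ample line bundle on $M$ with a metric of positive curvature $\omega$. We fix a connected regular covering $\pi:Y\to M$ with group $G$. Norms on $Y$ and on its submanifolds are taken in the metrics lifted from $M$.

An {\em $m$-curve} is the zero set $C=C_\sigma$ of a tuple $\sigma\in H^0(M,L^m)^{n-1}$ which vanishes transversely. By the Lefschetz theorem, $X=\pi^{-1}(C)$ is connected. The genus of $C$ is
\[
g=\tfrac12(n-1)\,c_1(L)^n\,m^n+O(m^{n-1}).
\]
For a real function $\phi$ on $Y$, write $\cO_\phi(Y)$ and $\cO_\phi(X)$ for the Hilbert spaces of holomorphic functions that are square integrable with weight $e^{-\phi}$.

\begin{Th}[{L\'arusson [L, Th.~1.2]}]\label{la}
Let $\phi$ be smooth with $d\phi$ bounded. If $m\omega\geq i\partial\db\phi+\epsilon\omega$ for some $\epsilon>0$, then restriction maps $\cO_\phi(Y)$ isomorphically onto $\cO_\phi(X)$.
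\end{Th}

\begin{Th}[{Brudnyi [B, Th.~1.3]}]\label{br}
For all large $m$ and all $m$-curves, restriction maps $H^\infty(Y)$ isometrically onto $H^\infty(X)$.
\end{Th}

When $Y$ is a bounded domain, these theorems produce Riemann surfaces with many bounded holomorphic functions and a large corona. Now $X$ is determined by the compact Riemann surface $C$ and the homomorphism $\pi_1(C)\to G$. One may therefore ask whether the manifold $M$ is really needed for these functions to exist.

The existence problem for bounded holomorphic functions on regular coverings has mostly been studied in terms of $G$; see Lyons and Sullivan [LS] and Lin and Zaidenberg [LZ]. For harmonic functions the group often suffices: if $G$ is nonamenable, there are nonconstant bounded harmonic functions for every complex structure on $C$, see [LS]. For lattices of higher rank, Mok [M2] and Mok and Wong [MW] used bounded holomorphic functions to prove the rigidity of equivariant maps defined on the symmetric domain. We prove a rigidity theorem in which no holomorphic map to or from that domain is given. A single function on a Riemann surface forces the map to exist.

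\medskip\noindent
{\bf 1.2. Formulation of the Main Results.}
Let $\cT$ be the Teichm\"uller space of an $m$-curve $C$, and let $t_0\in\cT$ be its base point. For $t\in\cT$ let $X_t$ be the covering of the corresponding marked Riemann surface defined by the kernel of $\pi_1(C)\to G$. Let $\cH\subset\cT$ be the set of points reached by moving $C$ continuously through $m$-curves in $M$, carrying the marking along. For $t\in\cH$ the surface $X_t$ is the preimage in $Y$ of an $m$-curve.

Let $|\gamma|$ be the word length in $G$ for a finite symmetric generating set. A function $f$ on $X_t$ has {\em type at most $a$} if $\sup_{\gamma K}|f|=O(e^{a|\gamma|})$ for every compact set $K\subset X_t$. It has {\em subexponential growth} if this holds for all $a>0$.

\begin{Th}\label{main}
Suppose that $Y=D$ is an irreducible bounded symmetric domain of rank at least $3$. There is $m_0$ with the following property. For every $m$-curve $C$ with $m\geq m_0$ there are a neighbourhood $W$ of $t_0$ in $\cT$ and a number $a>0$ such that, for $t\in W$, the following are equivalent:
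\begin{description}
\item[{\rm(A)}] $X_t$ has a nonconstant holomorphic function of type at most $a$;
\item[{\rm(B)}] $X_t$ has a nonconstant bounded holomorphic function;
\item[{\rm(C)}] the Banach algebras $H^\infty(X_t)$ and $H^\infty(D)$ are isometrically isomorphic;
\item[{\rm(D)}] $t\in\cH$.
\end{description}
Moreover, $\cH\cap W$ is a complex submanifold of $W$.
\end{Th}

No genericity is required of $C$, and no equivariance is required of the function. The dimension of $\cH\cap W$ is at most $(n-1)h^0(M,L^m)$. This is asymptotic to $2g/n!$, whereas $\dim\cT=3g-3$.

For a general covering we have an infinitesimal result. By a {\em limit direction} of a set $\cN\subset\cT$ we mean a limit of vectors $(t_k-t_0)/|t_k-t_0|$, computed in a chart, where $t_k\in\cN\setminus\{t_0\}$ and $t_k\to t_0$. It is an element of the tangent space $H^1(C,T_C)$.

\begin{Th}\label{gen}
Let $M$, $L$ and $Y$ be arbitrary. There are constants $m_0$ and $c$ such that the following holds for every $m$-curve with $m\geq m_0$. Let $\cN$ be the set of $t\in\cT$ for which $X_t$ has a nonconstant holomorphic function of subexponential growth. Then the limit directions of $\cN$ lie in a complex algebraic cone in $H^1(C,T_C)$ of dimension at most
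\[
2g+c\,m^{n-1}<3g-3 .
\]
In particular, $\cN$ has Lebesgue density zero at $t_0$.
\end{Th}

Both theorems are local in $\cT$. For domains of rank one or two, including the ball, we obtain only Theorem \ref{gen}. The exact locus in those cases is not determined here.

The proofs rest on one observation. If functions persist along a sequence of deformations, then their limit extends to $Y$. Poincar\'e series turn its differential into twisted $1$-forms on $M$, with a twist independent of $m$, and these forms obstruct the deformation. In rank at least $3$ we show that they generate the twisted cotangent bundle at every point. The obstruction is then exactly the obstruction to moving $C$ in $M$.

\medskip\noindent
{\bf 1.3. Corollaries and Examples.}
The corona of a complex manifold consists of the maximal ideals of $H^\infty$ that are not limits of point evaluations. It is now known to be nonempty for the ball and the polydisk of dimension at least two [PWY]. The coronas found in [L] and [B] have a geometric origin, and the next statement shows how they depend on moduli.

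\begin{Cor}
In the setting of Theorem \ref{main}, let $t\in W$. If $t\in\cH$, then the corona of $X_t$ contains $D\setminus X_t$. Otherwise the maximal ideal space of $H^\infty(X_t)$ is one point.
\end{Cor}

The first assertion is due to [L] and [B]: the coordinate functions of $D$ keep each point of $D\setminus X_t$ away from the closure of $X_t$. The second is the implication (B)$\Rightarrow$(D).\hfill$\Box$

\medskip
Next, point separation by bounded holomorphic functions is unstable for all the curves in question.

\begin{Cor}
Suppose that $H^\infty(Y)$ separates the points of $Y$. If $m$ is large, then for every $m$-curve there is a holomorphic map $s\mapsto t(s)$ of a disk into $\cT$, with $t(0)=t_0$, such that $H^\infty(X_{t(0)})$ separates points and $H^\infty(X_{t(s)})=\Co$ for all $s\neq0$.
\end{Cor}

It suffices to take a small disk whose tangent line is not contained in the cone of Theorem \ref{gen}.\hfill$\Box$

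\begin{E}
{\rm (1) Theorem \ref{main} applies to all compact manifolds covered by the Siegel space of degree at least $3$, by the domain of $p\times q$ matrices of norm less than one with $p,q\geq3$, or by the exceptional domain of dimension $27$. Here $G$ is nonamenable. Thus every $X_t$ has nonconstant bounded harmonic functions, including those $X_t$ with $H^\infty(X_t)=\Co$.

(2) Let $M$ be a product of $n$ curves of genus at least $2$, and let $Y=\Di^n$. The projection of $C$ to the first factor has degree $O(m^{n-1})$. It therefore has $2g-O(m^{n-1})$ branch points, counted with multiplicity. Moving these points gives a family of that dimension in $\cT$. On each of the corresponding coverings the lifted projection is a nonconstant map to $\Di$. So the term $2g$ in Theorem \ref{gen} is sharp, and irreducibility cannot be omitted from Theorem \ref{main}.}
\end{E}

\section{An Obstruction to Deforming Functions.}

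In this section $M$ and $Y$ are arbitrary. We call a function {\em Lipschitz} if its differential is bounded.

Choose a compact set $K\subset Y$ such that the translates of its interior cover $Y$. Choose a smooth compactly supported function $\chi\geq0$ with $\sum_{\eta\in G}\chi(\eta^{-1}y)=1$, and put
\[
\tau(y)=\sum_{\eta\in G}|\eta|\,\chi(\eta^{-1}y).
\]
Then $\tau(\gamma y)=\sum_\eta|\gamma\eta|\,\chi(\eta^{-1}y)$. The triangle inequality for word length shows that $d\tau$ and $i\partial\db\tau$ are bounded, and that
\begin{equation}\label{tau}
\tau=|\gamma|+O(1)\ \text{ on }\gamma K,\qquad |\tau\circ\gamma-\tau|\leq|\gamma|\ \text{ on }Y .
\end{equation}
Fix $b>1$ such that $\sum_\gamma e^{(1-b)|\gamma|}<\infty$.

Fix $x_0\in X$. Since $X$ is connected, any point of $X\cap\gamma K$ can be joined to $x_0$ by a path in $X$ of length $O(1+|\gamma|)$ lying in the union of the sets $\eta K$ with $|\eta|\leq|\gamma|+O(1)$. Consequently, if $0\leq a\leq1$ and $|df|\leq e^{a|\gamma|}$ on $X\cap\gamma K$ for every $\gamma$, then
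\begin{equation}\label{path}
|f-f(x_0)|\leq c_1(1+|\gamma|)e^{a|\gamma|}\quad\text{on }X\cap\gamma K .
\end{equation}
The constant $c_1$ may be taken uniform over the $m$-curves near $C$.

Our first lemma applies the translation argument of [B] to Lipschitz functions.

\begin{Lm}\label{ext}
For all large $m$, every Lipschitz holomorphic function $f$ on $X$ extends to a Lipschitz holomorphic function on $Y$.
\end{Lm}

\noindent{\bf Proof.}
Take $m$ so large that Theorem \ref{la} applies with $\phi=b\tau$. By (\ref{path}), the functions $f_\gamma=f\circ\gamma-f(\gamma x_0)$ form a bounded set in $\cO_\phi(X)$. Their extensions $F_\gamma$ therefore form a bounded set in $\cO_\phi(Y)$. By Cauchy's estimates, $|dF_\gamma|$ is bounded on $K$ uniformly in $\gamma$.

Let $F\in\cO_\phi(Y)$ extend $f$. By (\ref{tau}), the function $F\circ\gamma-f(\gamma x_0)$ also belongs to $\cO_\phi(Y)$. It extends $f_\gamma$, so it equals $F_\gamma$. Hence $|dF|$ is bounded on $\gamma K$ uniformly in $\gamma$.\hfill$\Box$

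\begin{Lm}\label{sec}
There is an integer $p>0$ such that $B=K_M\otimes L^p$ has the following property. For every $y\in Y$ there is a holomorphic section $\alpha$ of $\pi^*B$ with
\begin{equation}\label{decay}
|\alpha|=O(e^{-b\tau})
\end{equation}
which is nonzero at $y$ and vanishes at all other points of $Gy$.
\end{Lm}

\noindent{\bf Proof.}
We use the following form of the $L^2$ existence theorem [D]. Let a line bundle on a complete K\"ahler manifold have a possibly singular metric whose curvature is at least the K\"ahler form. Then every square integrable $\db$-closed $(n,1)$-form with values in this bundle equals $\db u$ for a square integrable $u$.

Let $z$ be local coordinates centred at $\pi(y)$. Cutting off $n\log|z|^2$, we get a function $\psi\leq0$ on $M$ which is smooth away from $\pi(y)$ and equals $n\log|z|^2$ near that point. By compactness we may arrange that $i\partial\db\psi\geq-c_2\omega$, with $c_2$ independent of $y$. Choose $p$ such that
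\[
(p-c_2)\omega-2b\,i\partial\db\tau\geq\omega .
\]
Let $\xi$ be a smooth compactly supported section of $\pi^*B$ which is holomorphic and nonzero near $y$, and zero near the other points of $Gy$. The form $\db\xi$ has compact support disjoint from $Gy$. So we can solve $\db u=\db\xi$ with
\[
\int_Y|u|^2e^{2b\tau-\psi\circ\pi}\,\omega^n<\infty .
\]
Near each point of $Gy$ the section $u$ is holomorphic and the weight is not integrable. Hence $u$ vanishes on $Gy$. The holomorphic section $\alpha=\xi-u$ has the required values and is square integrable with weight $e^{2b\tau}$. The mean value inequality gives (\ref{decay}).\hfill$\Box$

\medskip
The bundle $B$ is fixed from now on. {\em It does not depend on $m$.} If $F$ is a Lipschitz holomorphic function on $Y$ and $\alpha$ is a holomorphic section satisfying (\ref{decay}), then the Poincar\'e series
\begin{equation}\label{poin}
\theta=\sum_{\gamma\in G}\gamma^*(dF\otimes\alpha)
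\end{equation}
converges locally uniformly. It defines an element of $H^0(M,\Omega^1_M\otimes B)$. Let $U_F$ be the linear space of all these elements as $\alpha$ varies. For the section given by Lemma \ref{sec}, we have $\theta(\pi(y))=dF(y)\otimes\alpha(y)$. This proves the following.

\begin{Lm}\label{U}
If $F$ is nonconstant, then $U_F\neq0$. If the covectors $d(F\circ\gamma)(y)$, $\gamma\in G$, span the cotangent space at every $y\in Y$, then $U_F$ generates $\Omega^1_M\otimes B$.\hfill$\Box$
\end{Lm}

Put $e=(n-1)m-p$. By adjunction, $\sigma$ determines an isomorphism
\begin{equation}\label{adj}
(B\otimes L^e)|_C\cong K_C .
\end{equation}
For $\theta\in H^0(M,\Omega^1_M\otimes B)$ and $s\in H^0(M,L^e)$, the product $s\theta$ thus restricts to a quadratic differential $q(s\theta)\in H^0(C,K_C^2)$. We write $\langle\mu,q\rangle=\int_C\mu q$ for the Serre pairing of a Beltrami differential with a quadratic differential. It depends only on the class of $\mu$ in $H^1(C,T_C)$.

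For $\sigma'$ near $\sigma$ we identify $C_{\sigma'}$ with $C$ by diffeomorphisms depending smoothly on $\sigma'$. They lift to $G$-equivariant diffeomorphisms of the preimages in $Y$. Convergence below refers to these identifications.

\begin{Prop}\label{obs}
Let $m$ be as in Lemma \ref{ext}. Let $\sigma_k\to\sigma$, and let $\mu_k$ be smooth Beltrami differentials on $C_{\sigma_k}$ converging in $C^\infty$ to $\mu$. Let $\epsilon_k$ and $a_k$ be positive numbers tending to zero. Suppose that on $X_k=\pi^{-1}(C_{\sigma_k})$ the equation
\begin{equation}\label{bel}
\db f_k=\epsilon_k\,\mu_k\,\partial f_k
\end{equation}
has a nonconstant solution of type at most $a_k$. Then there is a nonconstant Lipschitz holomorphic function $F$ on $Y$ such that
\begin{equation}\label{orth}
\langle\mu,q(s\theta)\rangle=0\quad\text{for all }\theta\in U_F,\ s\in H^0(M,L^e).
\end{equation}
\end{Prop}

\noindent{\bf Proof.}
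We first normalize the solutions, as in Brody's reparametrization argument. Let $\lambda_k(\gamma)$ be the maximum of $|df_k|$ on $X_k\cap\gamma K$. Equation (\ref{bel}) says that $f_k$ is holomorphic for a $G$-invariant complex structure. By Cauchy's estimates, $\lambda_k(\gamma)=O(e^{a_k|\gamma|})$ for each fixed $k$. Hence $\lambda_k(\gamma)e^{-2a_k|\gamma|}$ attains a positive maximum at some $\gamma_k$. Replace $f_k$ by $f_k\circ\gamma_k/\lambda_k(\gamma_k)$, and subtract its value at $x_0$. Since $|\gamma_k\gamma|-|\gamma_k|\leq|\gamma|$, we now have
\begin{equation}\label{norm}
\max_{X_k\cap K}|df_k|=1,\qquad |df_k|\leq e^{2a_k|\gamma|}\ \text{ on }X_k\cap\gamma K .
\end{equation}
We may assume that $2a_k\leq1/2$. By (\ref{path}) and interior elliptic estimates, a subsequence converges in $C^1$ on compact sets to a holomorphic function $f$ on $X$. By (\ref{norm}), $f$ is nonconstant and $|df|\leq1$. Let $F$ be its extension from Lemma \ref{ext}.

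Let $\theta$ be given by (\ref{poin}), and let $s\in H^0(M,L^e)$. Through (\ref{adj}), the section $s\alpha$ defines holomorphic $1$-forms $\beta_k$ on $X_k$ and $\beta$ on $X$. Here the complex structures are those induced from $Y$. We have $\beta_k\to\beta$ locally uniformly, and $|\beta_k|=O(e^{-b\tau})$ uniformly in $k$.

By (\ref{path}), (\ref{norm}) and the choice of $b$, both $f_k\beta_k$ and its differential are integrable on the complete surface $X_k$. Stokes' theorem, applied with cut-off functions of bounded gradient, gives
\[
0=\int_{X_k}d(f_k\beta_k)=\int_{X_k}\db f_k\wedge\beta_k
=\epsilon_k\int_{X_k}(\mu_k\,\partial f_k)\wedge\beta_k .
\]
The last integrand is $O(e^{(1-b)|\gamma|})$ on $X_k\cap\gamma K$, uniformly in $k$. Divide by $\epsilon_k$ and use dominated convergence to obtain
\[
\int_X(\mu\,df)\wedge\beta=0 .
\]
The lift of $\mu$ is $G$-invariant, and $\sum_\gamma\gamma^*(df\otimes\beta)$ is the lift of $q(s\theta)$. Summing over the translates of a fundamental domain, we get (\ref{orth}).\hfill$\Box$

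\medskip
To use (\ref{orth}) we need some facts about restriction to $C$.

\begin{Lm}\label{kos}
For all large $m$ and every $m$-curve $C$:
\begin{description}
\item[{\rm(a)}] $H^0(M,L^e)\to H^0(C,L^e)$ is surjective;
\item[{\rm(b)}] $H^0(M,\Omega^1_M\otimes B)\to H^0(C,K_C\otimes B)$ is injective;
\item[{\rm(c)}] if $H^1(M,T_M)=0$, then $H^0(M,\Omega^1_M\otimes B\otimes L^e)\to H^0(C,\Omega^1_M\otimes K_C)$ is surjective;
\item[{\rm(d)}] if $H^1(M,\cO_M)=0$, then $H^0(M,L^m)\to H^0(C,L^m)$ is surjective.
\end{description}
\end{Lm}

\noindent{\bf Proof.}
Let $E$ be a vector bundle on $M$. By the Koszul resolution of $\cO_C$, the map $H^0(M,E)\to H^0(C,E)$ is surjective if $H^i(M,E\otimes L^{-im})=0$ for $1\leq i\leq n-1$. It is injective if $H^{i-1}(M,E\otimes L^{-im})=0$ for the same $i$.

In (a) and (c), the groups with $i\leq n-2$ vanish for large $m$ by Serre's theorem. For $i=n-1$, the group in (a) is $H^{n-1}(M,L^{-p})$, which vanishes by Kodaira's theorem. The group in (c) is $H^{n-1}(M,\Omega^1_M\otimes K_M)$, which is dual to $H^1(M,T_M)$. In (d), the group with $i=1$ is $H^1(M,\cO_M)$, and the others vanish by Kodaira's theorem.

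For (b), Serre duality and Serre's theorem show that $H^0(M,\Omega^1_M\otimes B)$ injects into $H^0(C,\Omega^1_M\otimes B)$ for large $m$. The kernel of $(\Omega^1_M\otimes B)|_C\to K_C\otimes B$ is a sum of copies of $(B\otimes L^{-m})|_C$. These have negative degree for large $m$, and so have no sections.\hfill$\Box$

\section{Proof of Theorem \ref{gen}.}

Choose smooth Beltrami differentials $\nu_1,\dots,\nu_{3g-3}$ representing a basis of $H^1(C,T_C)$. Deforming $C$ by $\sum z_j\nu_j$ gives a chart of $\cT$ at $t_0$. Let $\mu$ be a limit direction of $\cN$, and apply Proposition \ref{obs} with $\sigma_k=\sigma$ and $a_k=1/k$. By Lemma \ref{U}, there is a nonzero $\theta\in H^0(M,\Omega^1_M\otimes B)$ such that $\mu$ belongs to
\[
Z_\theta=\{\nu\in H^1(C,T_C):\ \langle\nu,q(s\theta)\rangle=0\ \text{ for all }s\in H^0(M,L^e)\}.
\]
By Lemma \ref{kos}(a),(b), the codimension of $Z_\theta$ is $h^0(C,L^e)$. By (\ref{adj}) and the Riemann--Roch theorem, this is at least $g-1-\deg B|_C$.

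The pairs $([\theta],\nu)$ with $\nu\in Z_\theta$ form a closed algebraic subset of
\[
\mathbb P\bigl(H^0(M,\Omega^1_M\otimes B)\bigr)\times H^1(C,T_C).
\]
Its projection to the second factor is a closed algebraic cone $Z$, and
\[
\dim Z\leq2g+\deg B|_C+h^0(M,\Omega^1_M\otimes B)\leq2g+c\,m^{n-1}.
\]
Since $g$ grows like $m^n$, this bound is less than $3g-3$ for large $m$. Thus $Z$ meets the unit sphere in a compact set of measure zero. Any open conical neighbourhood of this set contains all points of $\cN\setminus\{t_0\}$ close enough to $t_0$. This gives the assertion on density.\hfill$\Box$

\section{Bloch Functions in Rank at Least Three.}

The Lipschitz holomorphic functions on a bounded symmetric domain are its Bloch functions. The next result says that the lattice translates of any nonconstant one provide local coordinates everywhere.

\begin{Prop}\label{span}
Let $D$ be an irreducible bounded symmetric domain of rank $r\geq3$, and let $G\subset{\rm Aut}(D)$ be a cocompact lattice. If $F$ is a nonconstant Bloch function, then for every $y\in D$ the covectors $d(F\circ\gamma)(y)$, $\gamma\in G$, span the cotangent space at $y$.
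\end{Prop}

\noindent{\bf Proof.}
For a holomorphic tangent vector $v$ of $D$ put
\[
N(v)=\sup_{\gamma\in G}|d(F\circ\gamma)(v)| .
\]
This is a $G$-invariant function which is a seminorm on each tangent space. It is continuous, since the forms $d(F\circ\gamma)$ are uniformly bounded and holomorphic, hence locally equicontinuous. We must show that $N(v)>0$ for all $v\neq0$.

Let $A$ be the identity component of ${\rm Aut}(D)$. It is a simple Lie group with trivial centre, and $G_0=G\cap A$ is a cocompact lattice in it. We use two standard theorems.

The {\em polydisk theorem} [M1, Ch.~5] gives a holomorphically embedded polydisk $\Di^r\subset D$, and a homomorphism $SU(1,1)^r\to A$ inducing the usual action on $\Di^r$. Every tangent vector of $D$ has the form $h_*v$, with $h\in A$ and $v\in\Co^r=T_0\Di^r$. We denote by $S_j\subset A$ the image of the $j$th factor, and by $e_1,\dots,e_r$ the standard basis of $\Co^r$.

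{\em Moore's theorem} [Mo] says that a subgroup of $A$ with noncompact closure acts ergodically on $G_0\backslash A$. In particular, a continuous function on $G_0\backslash A$ invariant under some $S_j$ is constant.

\smallskip
{\em Step 1. If $w\in\Co^r$ has a zero coordinate, then $N(h_*w)$ does not depend on $h\in A$.}

This step follows the method of Mok's Finsler metric rigidity [M2]. Suppose that $w_j=0$, and consider the continuous function $\Psi(h)=N(h_*w)$ on $G_0\backslash A$. An element $s\in S_j$ moves $0$ to a point $\zeta e_j$. It carries $w$ to the vector at $\zeta e_j$ with the same components. Therefore
\[
\Psi(hs)=\sup_{\gamma\in G}\bigl|d(F\circ\gamma\circ h)_{\zeta e_j}(w)\bigr| .
\]
This is a continuous supremum of moduli of holomorphic functions of $\zeta$, so it is subharmonic in $\zeta$.

Fix $s\in S_j$. For a function $\Phi$ on $G_0\backslash A$, let $P\Phi(h)$ be the mean of $\Phi(hks)$ over the rotations $k\in S_j$. Subharmonicity gives $0\leq\Psi\leq P\Psi$, whence
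\[
\Psi^2\leq(P\Psi)^2\leq P(\Psi^2).
\]
The two outer terms have the same integral over $G_0\backslash A$. So both inequalities are equalities everywhere. The second equality says that $\Psi(hks)$ is independent of $k$, and the first says that its value is $\Psi(h)$. Thus $\Psi$ is $S_j$-invariant, and it is constant by Moore's theorem.

\smallskip
For $w$ with a zero coordinate, denote this constant by $\|w\|$. On each coordinate hyperplane it is a seminorm. It is unchanged when we change the signs of coordinates, since these changes are induced by elements of $A$. Put $\kappa_i=\|e_i\|$. The vector $w_ie_i$ is the mean of $w$ and the vector obtained from $w$ by changing all the other signs. Hence
\begin{equation}\label{low}
\|w\|\geq\kappa_i|w_i|\qquad(1\leq i\leq r).
\end{equation}
Moreover $\kappa_i>0$. Indeed, the isotropy representation is irreducible, so the $A$-orbit of $e_i$ spans every tangent space. If $\kappa_i$ were zero, then $N$ would vanish identically and $F$ would be constant.

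\smallskip
{\em Step 2. No nonzero vector is annihilated by $N$.}

Suppose that $N(h_*v)=0$ with $0\neq v\in\Co^r$. By Step 1 and (\ref{low}), all coordinates of $v$ are nonzero. Number them so that $\kappa_r|v_r|$ is the least of the numbers $\kappa_i|v_i|$. Put
\[
v^+=(v_1,v_2,\dots,v_{r-1},0),\qquad v^-=(v_1,-v_2,\dots,-v_{r-1},0).
\]
Then
\[
v-v^+=(0,\dots,0,v_r),\qquad v-v^-=(0,2v_2,\dots,2v_{r-1},v_r).
\]
Each of these four vectors has a zero coordinate. Since $N(h_*v)=0$, we have $N(h_*(v-v^\pm))=N(h_*v^\pm)$. By Step 1 this means $\|v-v^\pm\|=\|v^\pm\|$. As $r\geq3$, the second coordinate of $v-v^-$ is $2v_2$. Using (\ref{low}), we get
\[
\kappa_r|v_r|=\|v-v^+\|=\|v^+\|=\|v^-\|=\|v-v^-\|\geq2\kappa_2|v_2|\geq2\kappa_r|v_r|,
\]
a contradiction.\hfill$\Box$

\medskip
The seminorm $|w_1-w_2|$ on $\Co^2$ shows why Step 2 does not work in rank two.

\section{Proof of Theorem \ref{main}.}

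The function $F$ of Proposition \ref{obs} appears only after $m$ has been chosen. We therefore need a bound that is uniform in the space $U_F$.

\begin{Lm}\label{unif}
There is $e_0$ such that, for every $e\geq e_0$ and every subspace $U\subset H^0(M,\Omega^1_M\otimes B)$ generating $\Omega^1_M\otimes B$, the multiplication map
\[
U\otimes H^0(M,L^e)\to H^0(M,\Omega^1_M\otimes B\otimes L^e)
\]
is surjective.
\end{Lm}

\noindent{\bf Proof.}
Let $R_U$ be the kernel of $U\otimes\cO_M\to\Omega^1_M\otimes B$. It is enough to have $H^1(M,R_U\otimes L^e)=0$. The generating subspaces form a Zariski open subset $\Sigma$ of a finite union of Grassmannians. The bundles $R_U$ are the restrictions of a single algebraic vector bundle $R$ on $\Sigma\times M$. Since $\Sigma$ is Noetherian, the relative form of Serre's theorem gives $e_0$ such that all higher direct images of $R\otimes L^e$ on $\Sigma$ vanish for $e\geq e_0$. By flatness and base change, the higher cohomology then vanishes on every fibre.\hfill$\Box$

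\medskip
Now let $Y=D$ be as in Theorem \ref{main}. By the theorem of Calabi and Vesentini [CV], completed by Borel [Bo], we have $H^1(M,T_M)=0$ for every compact manifold covered by an irreducible bounded symmetric domain of dimension at least two. We also have $H^1(M,\cO_M)=0$. Otherwise $M$ would carry a nonzero holomorphic $1$-form, and its primitive on $D$ would contradict Proposition \ref{span}.

Choose $m_0$ so that Theorem \ref{br} and Lemmas \ref{ext}, \ref{kos} and \ref{unif} apply for $m\geq m_0$. Let $C=C_\sigma$ be an $m$-curve. Theorem \ref{br} gives (D)$\Rightarrow$(C), and (C)$\Rightarrow$(B)$\Rightarrow$(A) is clear. It remains to find $W$ and $a$ for which (A)$\Rightarrow$(D).

The normal bundle $N_C$ is the sum of $n-1$ copies of $L^m|_C$. Consider the exact sequence
\[
H^0(C,N_C)\stackrel{\delta}{\longrightarrow}H^1(C,T_C)\stackrel{\iota}{\longrightarrow}H^1(C,T_M|_C),
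\]
and put $V={\rm im}\,\delta=\ker\iota$. By Lemma \ref{kos}(d), $V$ is the image of the Kodaira--Spencer map at $\sigma$ of the family of $m$-curves. Choose a germ $Q$ of a complex affine subspace of $H^0(M,L^m)^{n-1}$ through $\sigma$ whose tangent space is mapped isomorphically onto $V$. Choose also smooth Beltrami differentials $\nu_1(\sigma'),\dots,\nu_l(\sigma')$ on $C_{\sigma'}$, depending smoothly on $\sigma'\in Q$, whose classes at $\sigma$ form a basis of a complement of $V$.

For $\sigma'\in Q$ and small $z\in\Co^l$, let $t(\sigma',z)\in\cT$ be the deformation of $C_{\sigma'}$ by $\sum z_j\nu_j(\sigma')$. This map is smooth, and its differential at $(\sigma,0)$ is invertible. So $(\sigma',z)$ are smooth coordinates on $\cT$ near $t_0$. The map $\sigma'\mapsto t(\sigma',0)$ is holomorphic. Hence $\{z=0\}$ is a complex submanifold, and it is contained in $\cH$.

We claim that, for $W$ and $a$ small enough, condition (A) implies $z=0$. Suppose not. Then there are $\sigma_k\to\sigma$ and nonzero $z^k\to0$ such that $X_{t(\sigma_k,z^k)}$ has a nonconstant holomorphic function of type at most $1/k$. Put
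\[
\epsilon_k=|z^k|,\qquad \mu_k=\epsilon_k^{-1}\sum_j z^k_j\,\nu_j(\sigma_k).
\]
Along a subsequence, $\mu_k$ converges in $C^\infty$ to a nontrivial linear combination $\mu$ of the $\nu_j(\sigma)$. In particular,
\begin{equation}\label{notV}
[\mu]\notin V .
\end{equation}

Proposition \ref{obs} gives a nonconstant Bloch function $F$ on $D$ for which (\ref{orth}) holds. By Proposition \ref{span} and Lemma \ref{U}, the space $U_F$ generates $\Omega^1_M\otimes B$. By Lemma \ref{unif} and Lemma \ref{kos}(c), the restrictions of the products $s\theta$, with $s\in H^0(M,L^e)$ and $\theta\in U_F$, span $H^0(C,\Omega^1_M\otimes K_C)$. Thus (\ref{orth}) says that $[\mu]$ annihilates the whole image of
\[
H^0(C,\Omega^1_M\otimes K_C)\longrightarrow H^0(C,K_C^2).
\]
Under Serre duality this map is the transpose of $\iota$. Therefore $\iota[\mu]=0$, contrary to (\ref{notV}). This proves the claim.

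We have shown that on $W$ condition (A) implies $z=0$, and hence (D). Since (D) implies (A), it also follows that $\cH\cap W$ is the complex submanifold $\{z=0\}$. This proves the theorem.\hfill$\Box$

\begin{thebibliography}{PWY}
\bibitem[Bo]{Bo}
A. Borel, On the curvature tensor of the Hermitian symmetric manifolds. Ann. of Math. {\bf 71} (1960), 508--521.
\bibitem[B]{B}
A. Brudnyi, A uniqueness property for $H^\infty$ on coverings of projective manifolds. arXiv:math/0204073.
\bibitem[CV]{CV}
E. Calabi and E. Vesentini, On compact, locally symmetric K\"ahler manifolds. Ann. of Math. {\bf 71} (1960), 472--507.
\bibitem[D]{D}
J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete. Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982), 457--511.
\bibitem[L]{L}
F. L\'arusson, Holomorphic functions of slow growth on nested covering spaces of compact manifolds. Canad. J. Math. {\bf 52} (2000), 982--998.
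\bibitem[LZ]{LZ}
V. Lin and M. Zaidenberg, Liouville and Carath\'eodory coverings in Riemannian and complex geometry. arXiv:alg-geom/9611020.
\bibitem[LS]{LS}
T. Lyons and D. Sullivan, Function theory, random paths and covering spaces. J. Differential Geom. {\bf 19} (1984), 299--323.
\bibitem[M1]{M1}
N. Mok, Metric rigidity theorems on Hermitian locally symmetric manifolds. World Scientific, Singapore, 1989.
\bibitem[M2]{M2}
N. Mok, Extremal bounded holomorphic functions and an embedding theorem for arithmetic varieties of rank $\geq2$. Invent. Math. {\bf 158} (2004), 1--31.
\bibitem[MW]{MW}
N. Mok and K.-K. Wong, Extension of inverses of $\Gamma$-equivariant holomorphic embeddings of bounded symmetric domains of rank $\geq2$ and applications to rigidity problems. Algebraic Geometry and Physics {\bf 2} (2025), 197--269.
\bibitem[Mo]{Mo}
C. C. Moore, Ergodicity of flows on homogeneous spaces. Amer. J. Math. {\bf 88} (1966), 154--178.
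\bibitem[PWY]{PWY}
W. Pan, Z. Wang and J. Yu, Two-generator corona counterexamples on products of domains with $C^2$ boundary. arXiv:2612.51175.
\end{thebibliography}
\end{document}
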